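\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\bT}{\mathbf T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title[Sharp KAM estimates for holomorphic hyperbolas]{Sharp KAM estimates for holomorphic hyperbolas at a hyperbolic Cauchy-Riemann singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study germs of real analytic surfaces in $(\C^2,0)$ with a hyperbolic Cauchy-Riemann singularity. Stolovitch and Zhao showed that a non-exceptional surface which is not formally a quadric is cut by holomorphic curves along a Cantor family of hyperbolas, whose density tends to one at the origin.

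We prove a sharp form of this theorem and extend it to exceptional Bishop invariants. The hyperbola of Brjuno frequency $\mu$ exists up to the radius $c\,e^{-2B(\mu)}$, where $B$ is the Brjuno sum. For a non-exceptional surface with a first order twist, or with a Brjuno multiplier, the hyperbolas cover the $R$-neighborhood of the origin up to an area $R^{(1/2-o(1))q}$, where $q$ is the lowest order of a resonance at scale $R$. The constants $2$ and $1/2$ are optimal.

Finally, the non-degeneracy assumption can be removed from the existence theorem if and only if the multiplier satisfies the Brjuno condition.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with the holomorphic curves that meet a real analytic surface $M\subset\C^2$ along real curves, near a point where the tangent plane of $M$ is a complex line. The study of such {\it Cauchy-Riemann (CR) singularities} goes back to Bishop \cite{Bi}. The models are the quadrics
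$$\mathcal Q_\gamma: z_2=|z_1|^2+\gamma(z_1^2+\bar z_1^2),\quad 0\le\gamma<\infty,\qquad \mathcal Q_\infty: z_2=z_1^2+\bar z_1^2,$$
and $M$ is a higher-order perturbation of one of them. In the {\it elliptic} range $0<\gamma<\frac12$, Moser-Webster \cite{MW} found a convergent normal form. It shows that a punctured neighborhood of the origin in $M$ is filled by ellipses cut out by holomorphic curves.

In the {\it hyperbolic} range $\frac12<\gamma\le\infty$, write $2\cos\pi\theta=\gamma^{-1}$ with $0<\theta\le\frac12$. The surface is called {\it exceptional} if $\theta$ is rational. For irrational $\theta$ the normal form exists formally, but small divisors may make the normalization diverge \cite{MW}. Under an arithmetic condition, Klingenberg \cite{Kl} found one holomorphic curve meeting $M$ along two crossing arcs. A surface formally equivalent to $\mathcal Q_\gamma$ is holomorphically equivalent to it when $\theta$ is Diophantine (Gong \cite{Go1}), and more generally when $\theta$ is a Brjuno number (Gong-Stolovitch \cite{GS1}). Gong \cite{Go2} showed that some condition is needed, and Chen \cite{Ch} recently proved that Brjuno's is the right one. Holomorphically flat exceptional surfaces were studied by Klime\v s-Stolovitch \cite{KS}. We refer to \cite{GS2} for a survey.

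Our starting point is the theorem of Stolovitch-Zhao \cite{SZ}. If $\theta$ is irrational and $M$ is not formally a quadric, they obtain holomorphic curves meeting $M$ along images of the hyperbolas $\{\xi\eta=\om,\ |\xi|,|\eta|<R\}$, for a set of $\om\in\,]-R^2,R^2[$ whose density tends to $1$ as $R\to0$. Their proof bounds the excluded set by a power of $R$, and gives a family with finitely many Whitney derivatives.

Our aim is to find out how far the hyperbolas extend, how much of $M$ they cover, and which assumptions are needed. We bound the size of each hyperbola from below by the Brjuno sum of its frequency, for exceptional surfaces as well (Theorem \ref{A}). We deduce that the area which is not covered is exponentially small in the order of the first resonance (Theorem \ref{B}). The exponent is attained by almost every perturbation in an explicit family (Theorem \ref{C}). We then determine the Bishop invariants for which every surface has hyperbolas (Theorem \ref{E}).

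The proof is independent of \cite{SZ}. It uses a counterterm, an idea of Moser \cite{Mo}, R\"ussmann and Herman; see \cite{EFK} for its use at an elliptic fixed point. The quantity $e^{-2B}$ is known from the semi-standard and standard maps \cite{Da,BG} and from symplectic twist maps \cite{Ge}. For Siegel's problem, Yoccoz's sharp bound \cite{Yo} has been recovered by iterative normalization in \cite{GM,GaM}. Exponentially small measure estimates for the invariant circles of real area-preserving maps were proved by Krikorian \cite{Kr}. Our lower bound is close in spirit to Greene's residue criterion \cite{Ma}.

\section{Main results}

We first recall what we need from \cite{MW}. For $x=(\xi,\eta)\in\C^2$ put $|x|=\max(|\xi|,|\eta|)$, $h(x)=\xi\eta$, $\rho(x)=\bar x$, and
$$T_ax=(e^{\pi ia}\eta,e^{-\pi ia}\xi),\qquad \Lambda_ax=T_aT_{-a}x=(e^{2\pi ia}\xi,e^{-2\pi ia}\eta).$$
A map or a formal series is {\it real} if it commutes with complex conjugation. The complexification of $M$ is a copy of $(\C^2,0)$. It has a two-fold branched covering $\varpi$ onto the ambient space, which maps $\R^2$ diffeomorphically onto $M$. In suitable coordinates the deck transformation of $\varpi$ is
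$$\tau_1(x)=T_\theta x+O(|x|^2).$$
We set $\tau_2=\rho\circ\tau_1\circ\rho$ and $\sigma=\tau_1\circ\tau_2$. Every holomorphic involution of this form comes from a surface. Two surfaces are equivalent if and only if their involutions are conjugate by a real biholomorphism.

We call $M$ {\it non-degenerate of order} $s\ge1$ if, after a real change of coordinates,
\begin{equation}\label{nd}
\tau_1(x)=T_{\alpha(\xi\eta)}x+O(|x|^N),\qquad \alpha(\om)=\theta\pm\om^s,\qquad N\ge 2s+2 .
\end{equation}
For irrational $\theta$, a real formal map conjugates $\tau_1$ to $T_{\hat\alpha(\xi\eta)}$ with $\hat\alpha$ a real series \cite{MW}. If $\hat\alpha$ is not constant, a real map $x\mapsto u(\xi\eta)x$ reduces it to $\theta\pm\om^s$. Thus \eqref{nd} is then exactly the assumption of \cite{SZ}, and $N$ can be taken as large as we wish. If $\theta$ is rational with denominator at least $5$, the normalization still works up to order three. In that case \eqref{nd} holds with $s=1$ unless one coefficient vanishes.

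\subsection{KAM-like theorem with sharp estimates}
Let $\Delta_r=\{|x|<r\}$ and $\CC^r_\om=\{x\in\Delta_r:\xi\eta=\om\}$. A {\it hyperbola of radius $r$ and frequency} $\mu\in\R$ is a holomorphic map $\Psi:\CC_\om^r\to\C^2$, for some $\om\in\,]-r^2,r^2[$, such that
$$\Psi\circ\rho=\rho\circ\Psi,\qquad \tau_1\circ\Psi=\Psi\circ T_\mu,\qquad |\Psi(x)-x|\le |x|/100 .$$
It satisfies $\tau_2\circ\Psi=\Psi\circ T_{-\mu}$ and $\sigma\circ\Psi=\Psi\circ\Lambda_\mu$. Its {\it trace} is $\Psi(\CC^r_\om\cap\R^2)\subset\R^2\simeq M$.

Let $p_n/q_n$ be the convergents of an irrational $\mu\in\,]0,1[$. We put
$$B(\mu)=\sum_{n\ge0}\frac{\ln q_{n+1}}{\max(q_n,\nu)},\qquad \nu=4s+1,$$
and $B=\infty$ at rational numbers. This is at most the usual Brjuno sum $\sum q_n^{-1}\ln q_{n+1}$. Both sums are finite for the same $\mu$, the {\it Brjuno numbers}.

\begin{thm}\label{A}
Assume \eqref{nd}, with $\theta$ rational or not. There is $c>0$ such that, with
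$$r(\mu)=c\,e^{-2B(\mu)},$$
the following holds. For every Brjuno number $\mu$ there is a real injective holomorphic map $\Psi_\mu$ on $\Delta_{r(\mu)}$ with $|\Psi_\mu(x)-x|\le |x|^2/(100\,r(\mu))$. Its restriction to $\CC_\om^{r(\mu)}$ is a hyperbola of frequency $\mu$ for every real $\om$ with $\alpha(\om)=\mu$ and $|\om|<r(\mu)^2$.
\end{thm}

To measure this family we introduce
\begin{itemize}
\item the set $\CO(R)$ of $\om\in\,]-R^2,R^2[$ with $r(\alpha(\om))\ge4R$, and the measure $G(R)$ of its complement in $]-R^2,R^2[$;
\item the outer area $A(R)$ of the set of points of $]-R,R[^2$ that lie on the trace of no hyperbola of radius $4R$;
\item the least denominator $q(R)$ of a rational number in $J(R)=\alpha([-R^2,R^2])$.
\end{itemize}
Note that $q(R)=O(R^{-2s})$, and that $q(R)\to\infty$ as $R\to0$ if $\theta$ is irrational. The sharp estimates hold under the condition
\begin{equation}\label{star}
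\theta\text{ is irrational, and either $s=1$ or $\theta$ is a Brjuno number.}
\end{equation}

\begin{thm}\label{B}
Assume \eqref{nd}. Let $0<\epsilon<\frac1{10}$ and let $R$ be small enough.
\begin{enumerate}
\item If $\theta$ is irrational, then $G(R)+A(R)=O(R^k)$ for every $k$.
\item Under \eqref{star}, $G(R)+A(R)\le R^{(\frac12-\epsilon)\,q((1+\epsilon)R)}$.
\item If $\theta$ is rational, then $G(R)+A(R)\le R^{2+\frac1{2s}-\epsilon}$.
\end{enumerate}
Moreover, $\om\mapsto\Psi_{\alpha(\om)}|_{\Delta_R}$ is Whitney $C^\infty$ on each of an increasing sequence of compact sets exhausting almost all of $\CO(R)$. If $\theta$ is irrational, there is a compact subset of $\CO(R)$, with complement of measure $O(R^k)$ for every $k$, on which each Whitney $C^k$ norm of $\Psi_{\alpha(\om)}-\Id$ is $O(R^2)$.
\end{thm}

For a sequence $b=(b_k)_{k>N}$ in $[-1,1]$, let $M_b$ be the surface with involution
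$$\tau_1^b=g_b\circ\tau_1\circ g_b^{-1},\qquad g_b(x)=\Big(\xi,\ \eta+i\sum_{k>N}b_k\xi^{k-1}\Big).$$
It satisfies \eqref{nd} with the same $\alpha$ and $N$. We take the $b_k$ independent and uniformly distributed.

\begin{thm}\label{C}
Assume \eqref{star}, and choose the coordinates so that $N\ge30s$ in \eqref{nd}. For almost every $b$, every $0<\epsilon<\frac1{10}$ and all small $R$, the surface $M_b$ has the following properties.
\begin{enumerate}
\item If $p/q\in J(R)$ is irreducible and $q\le R^{-3s}$, no hyperbola of radius $4R$ has its frequency within $R^{(\frac12+\epsilon)q}$ of $p/q$ modulo $1$.
\item $A(R)\ge R^{(\frac12+\epsilon)\,q((1-\epsilon)R)}$.
\end{enumerate}
\end{thm}

\begin{remark}
If $\theta$ is of bounded type, then $q(R)\asymp R^{-s}$. Hence $A(R)\le\exp(-cR^{-s}|\ln R|)$ for every non-degenerate surface, and $|\ln A(R)|\asymp R^{-s}|\ln R|$ for almost every $M_b$.
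\end{remark}

\begin{remark}
The constant $\frac12$ in Theorem \ref{B} cannot be increased. Otherwise Theorem \ref{C} would give $q((1-\epsilon)R)\ge(1+c)\,q((1+\epsilon)R)$ for small $R$, with $c>0$ independent of the small number $\epsilon$. This contradicts $q(R)=O(R^{-2s})$.

Nor can the constant $2$ in Theorem \ref{A} be replaced by some $0<\kappa<2$. By Lemma \ref{intervals} below, the frequencies in $J(R)$ missing at radius $4R$ would then have measure at most $R^{(1/\kappa-\epsilon)q((1+\epsilon)R)}$, and Theorem \ref{C}(1) leads to the same contradiction.
\end{remark}

\noindent{\it Sketch of proof of Theorem \ref{A}.} We add the frequency $a$ as a third coordinate, so that the model is the fixed involution $\bT(x,a)=(T_ax,a)$ and all domains are polydiscs. The problem becomes that of factoring a given map into a real map and a map commuting with $\bT$. Its linearization can always be solved exactly, and we solve it one degree at a time. When a small divisor $\delta$ appears at degree $q$, we lose one factor $\delta$ in the division and one in the width of the disc of frequencies. Both are recovered by multiplying the radius by $\delta^{2/q}$. The product of these factors is $e^{-2B}$, up to a constant.

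\subsection{Geometry of the surface}
The hyperbolas of Theorem \ref{A} are cut out on $M$ by embedded discs. The argument follows \cite[Section 2.2]{SZ}.

\begin{thm}\label{D}
In Theorem \ref{A}, let $\alpha(\om)=\mu$ and $0<|\om|<r(\mu)^2$. There is a holomorphic embedding $F$ of the interior of an ellipse into $\C^2$ such that $F^{-1}(M)$ consists of two arcs, one on each branch of a Euclidean hyperbola. Their image is the trace of $\Psi_\mu|_{\CC_\om^{r(\mu)}}$.
\end{thm}

\begin{proof}
The function $\zeta=\xi+e^{\pi i\mu}\eta$ identifies $\CC^{r(\mu)}_\om/T_\mu$ with the interior of an ellipse. Since $\Psi_\mu$ is an equivariant embedding, $\varpi\circ\Psi_\mu=F\circ\zeta$ for an embedding $F$. As $\Psi_\mu$ is real and injective, $F(\zeta(x))\in M$ if and only if $x$ or $T_\mu x$ is real. So $F^{-1}(M)=\zeta(\CC^{r(\mu)}_\om\cap\R^2)$, and $\zeta:\R^2\to\C$ is a linear isomorphism.
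\end{proof}

The last statement describes what remains true without \eqref{nd}.

\begin{thm}\label{E}
{\rm(1)} If $\theta$ is a Brjuno number, every surface with Bishop invariant $\gamma$ has, in suitable coordinates, hyperbolas of arbitrarily small radius with $\om\ne0$.

{\rm(2)} For every other $\theta$, rational or not, there is a surface with Bishop invariant $\gamma$ that has no hyperbola of small radius, in any coordinates.

{\rm(3)} Let $\theta$ be rational. Then $M$ is non-degenerate or holomorphically equivalent to $\mathcal Q_\gamma$ if and only if it has, in suitable coordinates, hyperbolas $\Psi_n$ on $\CC^{R_n}_{\om_n}$ with
$$R_n\to0,\qquad \sup|\Psi_n-\Id|=o(R_n),\qquad \lim|\om_n|/R_n^2\in\,]0,1[ .$$
\end{thm}

\begin{remark}
Two questions are left open. We do not find the exact order of $A(R)$ when \eqref{star} fails. For irrational non-Brjuno $\theta$, we do not decide which of the surfaces formally equivalent to $\mathcal Q_\gamma$ have hyperbolas.
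\end{remark}

Section \ref{s3} contains the arithmetic lemmas and the linearized equation. Section \ref{s4} proves a KAM-like theorem with a counterterm, whose main step is postponed to the appendix. Theorems \ref{A} and \ref{B} are deduced in Section \ref{s5}. Theorems \ref{C} and \ref{E} are proved in Sections \ref{s6} and \ref{s7}.

\section{Preliminaries and notations}\label{s3}

The letters $c,C$ denote positive constants that may change from line to line. We write $|E|$ for the measure of $E\subset\R$ and $\langle y\rangle$ for the distance from $y$ to $\mathbb Z$.

\subsection{Continued fractions}
We use the classical inequalities
$$\langle q_n\mu\rangle\le\frac1{q_{n+1}},\qquad \langle k\mu\rangle\ge\frac1{2q_{n+1}}\quad(0<k<q_{n+1}),\qquad q_{n+2}\ge2q_n,\qquad \sum_{q_n\ge L}\frac1{q_n}\le\frac4L .$$
For $\mu\in\R$, let $d_m=d_m(\mu)$ be the distance from $\mu$ to the rationals of denominator at most $\max(m,\nu)$. If $d_m>0$, put
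$$\varrho_m=\varrho_m(\mu)=d_\nu^{2/\nu}\prod_{\nu<j\le m}(d_j/d_{j-1})^{2/j}.$$

\begin{lemma}\label{rho}
We have $\varrho_m\ge d_m^{2/\nu}$, $\ \varrho_m\ge d_L^{2/\nu}d_m^{2/L}$ for every $L\ge\nu$, and $\varrho_m\ge c\,e^{-2B(\mu)}$.
\end{lemma}

\begin{proof}
The first two bounds hold because $d_j$ is non-increasing. For irrational $\mu$, summation by parts gives
$$-\tfrac12\ln\varrho_m\le\sum_{j\ge\nu}\frac{\ln(1/d_j)}{j(j+1)}.$$
If $j\ge\nu$ and $q_n\le j<q_{n+1}$, then $1/d_j\le2jq_{n+1}$. Since $\sum_{j\ge L}\frac1{j(j+1)}=\frac1L$, the sum is at most $C+B(\mu)$.
\end{proof}

\begin{lemma}\label{tail}
Let $S_Q(\mu)=\sum_{q_n\ge Q}q_n^{-1}\ln q_{n+1}$. For $0<u<1$, $Q\ge1$ and $T\in\R$,
$$|\{\mu\in\,]0,1[\ :S_Q(\mu)>T\}|\le C_u\,e^{-uQ(T-C)}.$$
\end{lemma}

\begin{proof}
Let $a_n$ be the partial quotients of $\mu$, and $n_0$ the first index with $q_{n_0}\ge Q$. Put $u_j=u2^{-\lfloor j/2\rfloor}$. Since $q_{n+1}\le2a_{n+1}q_n$ and $\sum q_n^{-1}\ln(2q_n)\le C$,
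$$uQ(S_Q-C)\le\sum_{j\ge0}u_j\ln a_{n_0+j+1}.$$
Given $a_1,\dots,a_n$, the event $a_{n+1}\ge k$ has conditional measure $\frac{q_n+q_{n-1}}{kq_n+q_{n-1}}\le\frac2k$. So the conditional mean of $a_{n+1}^{u_j}$ is at most $1+2u_j/(1-u)$. As $n_0$ is a stopping time,
$$\int_0^1e^{uQ(S_Q-C)}d\mu\le\prod_{j\ge0}\Big(1+\frac{2u_j}{1-u}\Big)<\infty,$$
and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{intervals}
Let $\theta$ be irrational, and fix $k>1$ and $0<u<1$. Let $J\ni\theta$ be a small interval, and $Q$ the least denominator of a rational in $\theta+k(J-\theta)$. Then
$$|\{\mu\in J:B(\mu)>T\}|\le C\,e^{-uQ(T-T_J)}.$$
Here $T_J=O(1)$ if $\theta$ is a Brjuno number, and $T_J=o(\ln\frac1{|J|})$ as $|J|\to0$ if $J$ is centered at $\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{tail} it suffices to bound $\sum_{q_n<Q}q_n^{-1}\ln q_{n+1}$ for $\mu\in J$. If $q_n<Q$, then $p_n/q_n\notin\theta+k(J-\theta)$. Hence $|\mu-p_n/q_n|\ge(1-\frac1k)|\theta-p_n/q_n|$, and $q_{n+1}\le C/\langle q_n\theta\rangle$.

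If $J$ is centered we also get $q_{n+1}\le C/|J|$. The sum is then at most $C_L+\frac4L\ln(C/|J|)$ for every $L$.

If $\theta$ is a Brjuno number with denominators $q_l^*$, we group the terms with $q_l^*\le q_n<q_{l+1}^*$. The sum is at most $\sum_l4\ln(Cq^*_{l+1})/q_l^*<\infty$.
\end{proof}

\subsection{Vector fields and norms}
We work in the variables $(x,a)\in\C^2\times\C$, with $\bT(x,a)=(T_ax,a)$. Formal series are power series in $x$ with coefficients in the ring
$$\mathcal R=\C\big[e^{\pm\pi ia},\ 1/\sin\pi ka\ \ (k\ge1)\big].$$
This ring is stable under $d/da$ and under $F\mapsto\bar F$, where $\bar F(a)=\overline{F(\bar a)}$. The symbols $\RE$ and $\IM$ refer to this conjugation.

A vector field or a map is written $X=(X',X'')$, with $X'=(X_1,X_2)$ its $x$-component. We say that $X$ has {\it order} $\ge d$ if $X'=O(|x|^{d+1})$ and $X''=O(|x|^d)$. Fields of positive order have formal time-one maps $e^X$, which can be composed by Taylor's formula. The {\it weight} of $\xi^j\eta^l$ and of $\xi^j\eta^l\partial_a$ is $j-l$. That of $\xi^j\eta^l\partial_\xi$ is $j-l-1$, and that of $\xi^j\eta^l\partial_\eta$ is $j-l+1$.

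Given $\mu\in\R$, we expand $F=\sum F_{jln}\xi^j\eta^l(a-\mu)^n$ and put
$$|F|_{r,\beta}=\sum|F_{jln}|r^{j+l}\beta^n,\qquad 
\|X\|_{r,\beta}=\max\Big(\frac{|X_1|_{r,\beta}}r,\frac{|X_2|_{r,\beta}}r,\frac{|X''|_{r,\beta}}\beta\Big).$$
The first norm is submultiplicative. Neither norm increases when monomials are deleted.

\begin{lemma}[Linearized equation]\label{coh}
Let $X$ be a vector field, polynomial in $x$, with weights in $[-m,m]$. There is a decomposition $X=U+V$, $\R$-linear in $X$ and independent of $\mu,r,\beta$, in which $U$ is real and $V$ is $\bT$-invariant. Both have order at least that of $X$. If $0<\beta\le d_m(\mu)/8$, then
$$\|U\|_{r,\beta},\ \|V\|_{r,\beta}\le C_0\beta^{-1}\|X\|_{r,\beta},$$
with an absolute constant $C_0\ge1$.
\end{lemma}

\begin{proof}
For $1\le k\le m$ we have $k\beta\le\langle k\mu\rangle/8$. Hence $|e^{\pm\pi ika}|_{r,\beta}\le2$ and $|\sin\pi ka-\sin\pi k\mu|_{r,\beta}\le\langle k\mu\rangle$. As $|\sin\pi k\mu|\ge2\langle k\mu\rangle$, we get $|1/\sin\pi ka|_{r,\beta}\le1/\beta$.

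Let $Z$ be a monomial in $x$, or such a monomial times $\partial_\xi$ or $\partial_\eta$, of weight $k>0$. Let $Z^*$ be obtained by exchanging $\xi$ and $\eta$. Then $Z+e^{\pi ika}Z^*$ is $\bT$-invariant. Given $F_1,F_2\in\mathcal R$, put
$$F=e^{\pi ika}F_1-F_2,\qquad u_1=\frac{\IM F}{\sin\pi ka},\qquad u_2=u_1\cos\pi ka-\RE F .$$
Then
\begin{equation}\label{split}
F_1Z+F_2Z^*=(u_1Z+u_2Z^*)+(F_1-u_1)(Z+e^{\pi ika}Z^*).
\end{equation}
This is a splitting into a real and an invariant part, which loses a factor at most $C/\beta$ in norm.

Let $E=\xi\partial_\xi+\eta\partial_\eta$, $H=\xi\partial_\xi-\eta\partial_\eta$ and $D=\partial_a+\frac{\pi i}2H$. The fields $E$ and $D$ are $\bT$-invariant, and so are the functions of weight zero. Let $\eps=\|X\|_{r,\beta}$, so that $|X''|_{r,\beta}\le\eps\beta$. By \eqref{split}, $X''=u+v$ with $u$ real and $v$ invariant, both of norm at most $C\eps$. Thus
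$$X=u\partial_a+vD+\big(X'-\tfrac{\pi i}2vH\big).$$
The last field has norm at most $C\eps$ and weights in $[-m,m]$. We split its terms of non-zero weight by \eqref{split}. Its part of weight zero is $w_1E+w_2H$, with $w_1,w_2$ functions of $(\xi\eta,a)$, and
$$w_1E+w_2H=\Big(\RE w_2\,H-\frac2\pi\IM w_2\,\partial_a\Big)+\Big(w_1E+\frac2\pi\IM w_2\,D\Big).$$
Every term obtained has norm at most $C\eps/\beta$ and order at least that of $X$.
\end{proof}

\section{A KAM-like theorem with a counterterm}\label{s4}

Assume \eqref{nd} and consider the involutions $\CN_t(x)=T_{t+\alpha(h(x))}x$. The maps $k_1=\frac12(\Id+T_\theta\tau_1)$ and $k_0=\frac12(\Id+T_\theta\CN_0)$ conjugate $\tau_1$ and $\CN_0$ to $T_\theta$. So $g=k_1^{-1}\circ k_0=\Id+O(|x|^N)$, and the family
$$\tau_{[t]}=g\circ\CN_t\circ g^{-1}$$
satisfies $\tau_{[0]}=\tau_1$. In this section the constants depend only on $s$ and on a bound for $g$ on a fixed bidisc.

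\begin{thm}\label{kam}
There is a real formal series $P(x,a)=x+\sum_{j\ge N-2s}P_j(x,a)$, with $P_j$ homogeneous of degree $j$ in $x$ and with coefficients in $\mathcal R$, such that
\begin{equation}\label{conj}
\tau_{[a-\alpha(\xi\eta)]}(P(x,a))=P(T_ax,a).
\end{equation}
It has the following properties, for some $c_1,c_2>0$.
\begin{enumerate}
\item If $\mu\in\R$, $m=j+2s+1$ and $|a-\mu|<d_m(\mu)/20$, then
\begin{equation}\label{coef}
|P_j(x,a)|\le|x|\Big(\frac{|x|}{c_1\varrho_m(\mu)}\Big)^{j-1}.
\end{equation}
\item For a Brjuno number $\mu$, put $\Psi_\mu=P(\cdot,\mu)$ and $\Theta_\mu=\mu-\alpha\circ h\circ\Psi_\mu^{-1}$. Then
\begin{equation}\label{lip}
|\Theta_\mu(x)-\Theta_{\mu'}(x)|\le6|\mu-\mu'|\quad\text{for }|x|<c_2\min(e^{-2B(\mu)},e^{-2B(\mu')}).
\end{equation}
\end{enumerate}
\end{thm}

\subsection{The frequency as a coordinate}
Let $t(x,a)=a-\alpha(h(x))$ and
$$\phi(x,a)=\big(g(x),\ a+\alpha(h(g(x)))-\alpha(h(x))\big).$$
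Both $\phi$ and $\bT$ preserve $t$. The $x$-component of $\tilde\tau=\phi\circ\bT\circ\phi^{-1}$ is $\tau_{[t(x,a)]}(x)$.

Let $\CF_m$ be the set of $f$ with $f'=O(|x|^{m-1})$ and $f''=O(|x|^m)$. The difference $f=\phi-\Id$ does not depend on $a$, and $f'=O(|x|^N)$, $f''=O(|x|^{N+2s-1})$. So $f\in\CF_{N+1}$ and, for small $r$,
\begin{equation}\label{init}
\|f\|_{r,\beta}\le C\max(r^{2s+1},r^\nu/\beta).
\end{equation}

For $f\in\CF_m$, let $f^{[m]}$ consist of the terms of degree $m-1$ of $f'$ and those of degree $m$ of $f''$. Its weights lie in $[-m,m]$ and its order is $\ge m-2$.

\begin{lemma}[Main step]\label{step}
Let $m\ge5$ and $f\in\CF_m$. Write $f^{[m]}=U+V$ by Lemma \ref{coh}, and put
$$\Id+f_+=e^{-U}\circ(\Id+f)\circ e^{-V}.$$
Then $f_+\in\CF_{m+1}$. If $0<\beta\le d_m(\mu)/8$ and $\|f\|_{r,\beta}\le\eps\le\beta/(35C_0m^4)$, then
$$\|f_+\|_{(1-m^{-2})r,\,(1-m^{-2})\beta}\le\frac{1+m^{-2}}{1-m^{-2}}\,\eps .$$
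\end{lemma}

The proof is given in the appendix.

\subsection{Iteration argument}
Let $m_0=2s+3$, so that $5\le m_0\le\nu$. Starting from $\phi_{m_0}=\phi$, Lemma \ref{step} defines $U_m$, $V_m$ and
$$\phi_{m+1}=e^{-U_m}\circ\phi_m\circ e^{-V_m},\qquad f_m=\phi_m-\Id\in\CF_m .$$
These formal objects do not depend on $\mu$, and $U_m=0$ for $m\le N$.

Now fix $\mu\in\R$. As long as $d_m>0$, put
$$\beta_m=\frac m{m-1}\cdot\frac{d_m}{10},\qquad r_m=c_0\,\varrho_m\prod_{m_0\le j<m}(1-j^{-2})e^{-6/j^2}.$$
Both sequences decrease, $d_m/10\le\beta_m\le d_m/8$, and $r_m\ge c\varrho_m$.

\begin{prop}[Iteration scheme]\label{iter}
Let $0<\eps_*\le1/(35C_0)$. There is $0<c_0<1$, independent of $\mu$, such that
$$\|f_m\|_{r_m,\beta_m}\le\eps_*\beta_mm^{-4},\qquad \|U_m\|_{r_m,\beta_m}\le\kappa_m:=C_0\eps_*m^{-4}.$$
\end{prop}

\begin{proof}
The second bound follows from the first by Lemma \ref{coh}. For $m=m_0$ we have $r_m=c_0d_\nu^{2/\nu}$ and $\beta_m\ge d_\nu/10$. Since $2s+1\ge\nu/2$, the first bound follows from \eqref{init} if $c_0$ is small.

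Assume it for $m$, and let $\vartheta=d_{m+1}/d_m$ and $\ell=\vartheta^{2/(m+1)}e^{-6/m^2}$. Then
$$r_{m+1}=\ell\,(1-m^{-2})r_m,\qquad\beta_{m+1}=\vartheta\,(1-m^{-2})\beta_m .$$
On $\CF_{m+1}$, replacing $(r,\beta)$ by $(\ell r,\vartheta\beta)$ multiplies the norm by at most
$$\max(\ell^{m-1},\ell^{m+1}/\vartheta)\le\vartheta\,e^{-6(m-1)/m^2}.$$
The bound for $m+1$ now follows from Lemma \ref{step}, because for $m\ge5$
$$\frac{1+m^{-2}}{1-m^{-2}}\,e^{-6(m-1)/m^2}\le(1-m^{-2})\Big(\frac m{m+1}\Big)^4 .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{kam}}
{\it The formal series.} Let $\psi_m=e^{U_{m_0}}\circ\dots\circ e^{U_m}$, and $\psi_{m_0-1}=\Id$. These real maps have a formal limit $\psi$, and $\psi-\psi_m=O(|x|^{m-1})$. Since the $e^{V_j}$ commute with $\bT$, we have $\tilde\tau\circ\psi_m=\psi_m\circ\phi_{m+1}\circ\bT\circ\phi_{m+1}^{-1}$. In the limit, $\tilde\tau\circ\psi=\psi\circ\bT$.

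The series $t\circ\psi$ is real and $\bT$-invariant. It is therefore invariant under $(x,a)\mapsto(\Lambda_ax,a)$, so it has weight zero. All the $U_j$ have order $\ge2s+1$. Hence the part of weight zero of $t\circ\psi_m$ can be written as
$$a-\theta\mp h^s(1+e_m(h,a))=t\circ L_m,\qquad L_m(x,a)=\big((1+e_m)^{1/2s}x,\ a\big),$$
with $e_m(0,a)=0$. The maps $L_m$ are real and commute with $\bT$. They have a formal limit $L$, and $L-L_m=O(|x|^{m-2s})$.

Thus $\psi\circ L^{-1}$ is real, preserves $t$, and conjugates $\bT$ to $\tilde\tau$. Its $x$-component $P$ satisfies \eqref{conj}. It agrees with the $x$-component of $\psi_m\circ L_m^{-1}$ in all degrees less than $m-2s$. Taking $m=N$ gives $P=x+O(|x|^{N-2s})$.

\smallskip
{\it Proof of (1).} By Proposition \ref{iter}, for $|x|<r_j$ and $|a-\mu|<\beta_j$,
$$|U_j'|\le\kappa_j|x|(|x|/r_j)^{2s+1},\qquad |U''_j|\le\kappa_j\beta_j(|x|/r_j)^{2s+1}\le C\kappa_j|x|^{2s+\frac12}.$$
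The last inequality uses $\beta_j\le\varrho_j^{\nu/2}\le Cr_j^{2s+1/2}$.

Start from a point of $D_m=\{|x|<r_m/2,\ |a-\mu|<\beta_m/2\}$ and follow successively the flows of $U_m,\dots,U_{m_0}$. If $\eps_*$ is small, the part of the trajectory along $U_j$ stays in $\{|x|\le\frac34r_m,\ |a-\mu|\le\frac34\beta_j\}$. There, Cauchy's inequalities give $|\operatorname{div}U_j|\le12\kappa_j$. We fix $\eps_*$ so small that on $D_m$
\begin{equation}\label{psi}
|\psi_m'-x|\le\frac{|x|}{100}\Big(\frac{|x|}{r_m}\Big)^{2s+1},\qquad|\psi_m''-a|\le C|x|^{2s+\frac12},\qquad|\det D\psi_m|\le\frac32 .
\end{equation}
It follows that $|t\circ\psi_m-t|\le C|x|^{2s}(|x|/r_m)^{1/2}$. The part of weight zero is an average over real rotations, so it obeys the same bound. Evaluating it where $|\xi|=|\eta|$, we find $|e_m|\le C(|x|/r_m)^{1/2}$ on $D_m$.

For small $c_1$, the map $\psi_m\circ L_m^{-1}$ is therefore holomorphic on $\{|x|<c_1\varrho_m,\ |a-\mu|<\beta_m/2\}$, and its $x$-component differs from $x$ by at most $|x|$. Cauchy's inequalities with $m=j+2s+1$ give \eqref{coef}.

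\smallskip
{\it Proof of (2).} By \eqref{psi}, for $|x|<r_m/8$ and $|a-\mu|<\beta_m/2$ there is a unique $y\in\Delta_{r_m/4}$ with $\psi_m'(y,a)=x$. Put $\Gamma_m(x,a)=\psi_m''(y,a)$. This function is the sum of a formal series that does not depend on $\mu$. By the formula for the determinant of a block matrix,
$$|\partial_a\Gamma_m|=\frac{|\det D\psi_m|}{|\det D_y\psi_m'|}\le2 .$$
For $n>m$, the map $e^{U_{m+1}}\circ\dots\circ e^{U_n}$ moves the coordinate $a$ by at most $\beta_{m+1}/4$. So $\Gamma_n(x,\mu)=\Gamma_m(x,\tilde a)$ for some $\tilde a$ with $|\tilde a-\mu|\le\beta_{m+1}/4$.

Let $\mu$ be a Brjuno number. Then $\inf r_m\ge ce^{-2B(\mu)}$ by Lemma \ref{rho}. The bounded sequences $\psi_m(\cdot,\mu)$ and $L_m(\cdot,\mu)$ converge to the sums of their formal limits. So $\Gamma(x,\mu)=\lim\Gamma_n(x,\mu)$ exists for $|x|<c_2e^{-2B(\mu)}$, and
$$|\Gamma(x,\mu)-\Gamma_m(x,\mu)|\le\beta_{m+1}(\mu).$$
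This also holds for $m=m_0-1$, with $\Gamma_m(x,a)=a$. As $\psi\circ L^{-1}$ preserves $t$, we have $\Theta_\mu(x)=\Gamma(x,\mu)-\alpha(h(x))$.

Given $\mu'\neq\mu$, let $m\ge m_0-1$ be the least integer such that $\beta_{m+1}(\mu)$ and $\beta_{m+1}(\mu')$ are both at most $2|\mu-\mu'|$. Either $m=m_0-1$, or the segment $[\mu,\mu']$ lies in one of the discs $|a-\mu|<\beta_m(\mu)/2$, $|a-\mu'|<\beta_m(\mu')/2$. In both cases $|\Gamma_m(x,\mu)-\Gamma_m(x,\mu')|\le2|\mu-\mu'|$, and \eqref{lip} follows.\qed

\section{Proof of Theorems \ref{A} and \ref{B}}\label{s5}

\subsection{Existence of the hyperbolas}
By Lemma \ref{rho} we can choose $c\le c_2$ such that $r(\mu)\le c_1\varrho_m(\mu)/200$ for all $m$ and all Brjuno numbers $\mu$. By \eqref{coef}, $\Psi_\mu$ converges on $\Delta_{2r(\mu)}$ and satisfies $|\Psi_\mu(x)-x|\le|x|^2/(100\,r(\mu))$ there. So $\|D\Psi_\mu-\Id\|\le\frac1{25}$ on $\Delta_{r(\mu)}$. Hence $\Psi_\mu$ is injective on this bidisc, and its image contains $\Delta_{r(\mu)/2}$.

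If $\alpha(\om)=\mu$, the counterterm $\mu-\alpha(\xi\eta)$ vanishes on $\CC_\om^{r(\mu)}$, and \eqref{conj} reads $\tau_1\circ\Psi_\mu=\Psi_\mu\circ T_\mu$. This proves Theorem \ref{A}.

\subsection{Measure estimates}
Let
$$J=J((1+\tfrac\epsilon2)R),\qquad K=\{\mu\in J:r(\mu)\ge R/\epsilon\}=\{\mu\in J:B(\mu)\le T\},$$
where $T=\frac12\ln(c\epsilon/R)$. The set $K$ is compact, since $B$ is lower semicontinuous. Fix $0<v<1/s$ and consider the measure $dw=|a-\theta|^{v-1}da$. It satisfies $w(E)\le C|E|^v$. It is also doubling: $w(13I)\le Cw(I)$ for every interval $I$, where $13I$ is the concentric interval $13$ times as long. The image of the length on $[-1,1]$ under $\alpha$, and that of the area on $[-1,1]^2$ under $\alpha\circ h$, are both at most $Cw$.

\begin{lemma}
$G(R)+A(R)\le Cw(J\setminus K)$.
\end{lemma}

\begin{proof}
The bound for $G(R)$ is clear, and so is the bound for $A(R)$ if $K$ is empty. Let $x\in\,]-R,R[^2$ and $\mu\in K$. The real point $y_\mu=\Psi_\mu^{-1}(x)$ satisfies $|y_\mu|\le(1+\frac\epsilon2)R$. Therefore
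$$\mu-\Theta_\mu(x)=\alpha(h(y_\mu))\in J .$$
If $\Theta_\mu(x)=0$ for some $\mu\in K$, then $x$ lies on the trace of a hyperbola of radius $4R$.

Otherwise the continuous function $\mu\mapsto\Theta_\mu(x)$ is positive at $\min K$, or negative at $\max K$, or it changes sign across a gap of $K$. In each case there is a component $I$ of $J\setminus K$, with an endpoint $\mu\in K$, such that $|\Theta_\mu(x)|\le6|I|$. This follows from the last display in the first two cases, and from \eqref{lip} in the third. Hence $\alpha(h(y_\mu))\in13I$.

The Jacobians of the $\Psi_\mu$ are bounded. So the points $x$ attached to a given $I$ cover an area at most $Cw(13I)\le Cw(I)$. We sum over $I$.
\end{proof}

We now estimate $w(J\setminus K)$.

\smallskip
{\it Case 1: $\theta$ is irrational.} Apply Lemma \ref{intervals} to the smallest interval centered at $\theta$ that contains $J$. It gives $w(J\setminus K)\le CR^{(uv/2-o(1))Q}$, where $Q\to\infty$. This proves (1). If $s=1$, then $J$ itself is centered, and we can choose $k$ so that $Q=q((1+\epsilon)R)$. Taking $u$ and $v$ close to $1$ proves (2) for $s=1$.

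\smallskip
{\it Case 2: $\theta$ is a Brjuno number.} Then $|\theta-p/q|\ge e^{-Cq}$ for all $p/q$. Choose $k$ with $\theta+k(J-\theta)=J((1+\epsilon)R)$. Apply Lemma \ref{intervals} to $J_i=\theta+2^{-i}(J-\theta)$, $i\ge0$. The corresponding denominators satisfy $Q_i\ge Q_0=q((1+\epsilon)R)$ and $|J_i|\ge e^{-CQ_i}$. On $J_i\setminus J_{i+1}$ the density of $w$ is at most $C|J_i|^{v-1}$. So, for large $T$,
$$w(J\setminus K)\le C\sum_{i\ge0}|J_i|^v\,e^{-uQ_i(T-C)}\le C\,e^{-uQ_0(T-C)} .$$
Taking $u$ close to $1$ completes the proof of (2).

\smallskip
{\it Case 3: $\theta$ is rational.} For small $R$, $\theta$ is a convergent $p_n/q_n$ of every irrational $\mu\in J$, and $q_{n+1}\asymp|\mu-\theta|^{-1}$. With $Q=cR^{-2s}$ we get
$$B(\mu)\le C+\tfrac1\nu\ln|\mu-\theta|^{-1}+S_Q(\mu).$$
By Lemma \ref{tail}, $S_Q\le C$ outside a set of measure $Ce^{-Q}$. Outside that set $r(\mu)\ge c|\mu-\theta|^{2/\nu}$. Hence $|J\setminus K|\le CR^{\nu/2}$ and $w(J\setminus K)\le CR^{v\nu/2}$. Taking $v$ close to $1/s$ proves (3).

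\subsection{Whitney smoothness}
Let $K'$ be a compact set of frequencies with $r'=\inf_{K'}r\ge R$, and let $\delta_j=\min_{K'}d_{j+2s+1}$. Choose smooth functions $\chi_j$ on $\R$, equal to $1$ on $K'$ and supported within $\delta_j/40$ of $K'$, with $|\chi_j^{(k)}|\le C_k\delta_j^{-k}$. We regard $a\mapsto\chi_j(a)P_j(\cdot,a)$ as a function with values in the bounded holomorphic maps on $\Delta_R$. By \eqref{coef} and Cauchy's inequalities, its $C^k$ norm is at most
\begin{equation}\label{ck}
C_k\,\delta_j^{-k}R\,\big(R/(200r')\big)^{j-1}.
\end{equation}
Suppose that $d_m\ge1/(nm^3)$ on $K'$ for all $m\ge\nu$. Then $\Id+\sum\chi_jP_j$ converges in every $C^k$ and extends $\mu\mapsto\Psi_\mu$. Almost every $\mu$ satisfies this condition for some $n$. Composing with $\alpha$ gives the first smoothness statement.

Now let $\theta$ be irrational, and let $K'$ be the set of $\mu\in J(R)$ with $d_m(\mu)\ge R^{\sqrt m}$ for all $m\ge\nu$. Fix $L\ge\nu$. For small $R$ we have $d_L\ge c_L>0$ on $J(R)$. Hence
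$$|J(R)\setminus K'|\le\sum_{m>L}Cm^2R^{\sqrt m}=O(R^{\sqrt L}).$$
On $K'$ we have $q_{n+1}\le1/d_{q_n}$, so $B\le C_L+CL^{-1/2}|\ln R|$. Since $L$ is arbitrary, $w(J(R)\setminus K')=O(R^k)$ for every $k$, and $r'\ge R^{1/2}$ for small $R$.

Given $k$, the bound \eqref{ck} is then at most $C_kR^{j/4}$ for all $j\ge j_k$, with some $j_k\ge8$ independent of $R$. The terms with $2\le j<j_k$ are holomorphic in $a$ near $\theta$. They need no cut-off, and their $C^k$ norms are $O(R^2)$. A compact subset of $\alpha^{-1}(K')\,\cap\,]-R^2,R^2[$ of nearly full measure has the required properties. This ends the proof of Theorem \ref{B}.

\section{Resonant gaps -- Proof of Theorem \ref{C}}\label{s6}

It suffices to treat a fixed $\epsilon$. Let $p/q\in J(R)$ be irreducible with $q\le R^{-3s}$, and put $\delta=R^{(\frac12+\epsilon)q}$. Note that $q\to\infty$ as $R\to0$. We write $X\lessapprox Y$ if $X\le R^{-o(q)}Y$ as $R\to0$, uniformly in $p/q$ and $b$. This notation absorbs the factors $C^q$ and all fixed powers of $R$ and $q$. In this section $\tau_1,\tau_2,\sigma$ are the maps of $M_b$.

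\subsection{Coordinates near a resonance}
Let
$$\Omega_k=\{|x|<kR,\ |\alpha(h(x))-p/q|<kR^{7s}\},\qquad k\le10 .$$
The ball of radius $R^{7s}$ around a point of $\Omega_{k-1}$ lies in $\Omega_k$.

\begin{lemma}
There is a real holomorphic map $\Phi=\Id+O(R^{27s})$ on $\Omega_{10}$, depending only on $q$ and $(b_k)_{k\ne q}$, such that for every $b_q$ the map $\hat\sigma=\Phi^{-1}\circ\sigma\circ\Phi$ satisfies
$$|\hat\sigma(x)-\Lambda_{\alpha(h(x))}x|\lessapprox R^q\quad\text{on }\Omega_7 .$$
\end{lemma}

\begin{proof}
First let $b_q=0$. Apply Theorem \ref{kam} with $g_b\circ g$ in place of $g$ and with $\mu=p/q$. The constants are uniform in $b$. We have $d_{q-1}(\mu)\ge q^{-2}\ge R^{6s}$, and $d_L(\mu)\to d_L(\theta)>0$ for each $L$. By Lemma \ref{rho}, $\varrho:=\varrho_{q-1}(\mu)=R^{o(1)}$.

Let $P^*$ be the part of $P$ of degree at most $q-2s-2$, and put $\Phi(x)=P^*(x,\alpha(h(x)))$. Since $N-2s\ge28s$, \eqref{coef} gives $\Phi-\Id=O(R^{27s})$. So $D\Phi-\Id=O(R^{20s})$ on $\Omega_9$, and $\Phi^{-1}$ is defined on $\Omega_8$.

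Insert $P^*$ in \eqref{conj}. The difference of the two sides is bounded for $|x|<c\varrho$, $|a-\mu|<R^{6s}/20$, and it vanishes to order $q-2s-1$ at $x=0$. By Schwarz's lemma it is $\lessapprox R^q$ for $|x|<10R$. Setting $a=\alpha(h(x))$ gives $|\tau_1\circ\Phi-\Phi\circ\CN_0|\lessapprox R^q$ on $\Omega_9$. Conjugation by $\rho$ gives the analogous bound for $\tau_2$, and the claim follows for $b_q=0$. Changing $b_q$ changes $\sigma$ by $O((CR)^{q-1})$ only.
\end{proof}

Put $v=h\circ\hat\sigma-h$. By Cauchy's inequalities, $|v|+|dv|\lessapprox R^q$ on $\Omega_6$. Since $qR^{7s}\to0$, induction on $j$ gives
\begin{equation}\label{orbit}
|\hat\sigma^j(x)-\Lambda_{j\alpha(h(x))}x|\lessapprox R^q,\qquad x\in\Omega_5,\quad 0\le j\le q .
\end{equation}

\begin{lemma}\label{loc}
Let $\Psi$ be a hyperbola of frequency $\mu$ on $\CC^{4R}_\om$, and let $x=\Psi(z,\om/z)$ with $|z|\ge R/2$. Then $\langle\alpha(h(x))-\mu\rangle\le CR^{8s}$.
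\end{lemma}

\begin{proof}
The orbit $\sigma^j(x)=(\xi_j,\eta_j)$ stays in $\Delta_{5R}$, and $|\xi_j-e^{2\pi ij\mu}z|\le0.08|z|$. By \eqref{nd}, $h(\sigma^jx)=h(x)+O(jR^N)$. Hence, for $j\le R^{-8s}$,
$$\xi_j=e^{2\pi ij\alpha(h(x))}\xi_0\,(1+O(j^2R^{N-1})).$$
So $|e^{2\pi ij(\alpha(h(x))-\mu)}-1|\le\frac14$ for all these $j$, which implies the claim.
\end{proof}

\subsection{Missing frequencies}
Suppose that $\Psi$ is a hyperbola on $\CC_\om^{4R}$ with $\langle\mu-p/q\rangle\le\delta$. At the points $x$ of Lemma \ref{loc} we have $\alpha(h(x))=p/q+O(R^{8s})$. Thus $|h(x)|\le(1+o(1))R^2$. As $|h(x)-\om|\le R^2/3$, we get $|\om|<2R^2$. Therefore
$$y(z)=\Phi^{-1}\Psi(z,\om/z)\in\Omega_5$$
is defined for $R/2<|z|<4R$, and $\hat\sigma(y(z))=y(e^{2\pi i\mu}z)$.

For $R<|z|<3R$, Cauchy's inequalities give $|\hat\sigma^q(y(z))-y(z)|\lessapprox\delta$. By \eqref{orbit}, it follows that $|\alpha(h(y(z)))-p/q|\lessapprox\delta$. If $s\ge2$, condition \eqref{star} shows that the complex roots of $\alpha=p/q$ are $e^{-Cq}$ apart. So in all cases there is a root $\om_*$ with $|h(y(z))-\om_*|\lessapprox\delta$ on this annulus. A second use of Cauchy's inequalities gives
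\begin{equation}\label{square}
|h(\hat\sigma^q(y(z)))-h(y(z))|\lessapprox\delta^2,\qquad \tfrac32R<|z|<\tfrac52R .
\end{equation}

Choose $\xi_*\in[1.8R,2R]$ of the form $(9/10)^l$ with $l$ an integer, and put
$$y_j=\Lambda_{jp/q}(\xi_*,\om_*/\xi_*),\qquad W=\sum_{j=0}^{q-1}v(y_j).$$
By Rouch\'e's theorem, the first coordinate of $y(z)$ equals $\xi_*$ for some $z$ with $|z-\xi_*|<R/10$. For this $z$, \eqref{orbit} gives $|\hat\sigma^j(y(z))-y_j|\lessapprox\delta$. The left side of \eqref{square} is $|\sum_{j<q}v(\hat\sigma^jy(z))|$. Hence $|W|\lessapprox\delta^2+\delta R^q$ and, for small $R$,
\begin{equation}\label{event}
|W|\le\xi_*^{(1+\epsilon)q}.
\end{equation}

The number $W$ depends only on $b$, $l$, $p/q$ and $\om_*$. We show that \eqref{event} is unlikely by differentiating with respect to $b_q$. Let $Y=i\xi^{q-1}\partial_\eta$. Varying $b_q$ conjugates $\tau_1$ by the flow of $Y$, and $\tau_2$ by the flow of $-Y$. Hence
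$$\partial_{b_q}\sigma(x)=Y(\sigma x)-2D\tau_1(\tau_2x)\,Y(\tau_2x)+D\sigma(x)\,Y(x).$$
The derivative $\partial_{b_q}v(y_j)$ is obtained by applying $d(h\circ\Phi^{-1})=dh+o(R)$ to this vector, at $x=\Phi(y_j)$.

The first coordinates of $x$ and $\sigma x$ differ from those of $y_j$ and $y_{j+1}$ by $O(R^{27s})$. So their $q$-th powers are $\xi_*^q(1+o(1))$. The first coordinate of $\tau_2x$ has modulus at most $\xi_*/2$, so the middle term contributes $o(\xi_*^q)$. Finally, $dh(Y)=i\xi^q$ and $d(h\circ\sigma)=dh+o(R)$. We obtain
$$\partial_{b_q}W=2iq\,\xi_*^q\,(1+o(1)).$$
Thus \eqref{event} has probability at most $\xi_*^{\epsilon q}$. For each $l$ there are $O(\xi_*^{-6s})$ pairs $(p/q,\om_*)$, and $q\to\infty$ with $l$. By the Borel-Cantelli lemma, almost surely only finitely many of the events \eqref{event} occur. This proves (1).

\subsection{Missing points}
Take $p/q=\alpha(\om_*)$ with $q=q((1-\epsilon)R)$, where $\om_*$ is real and $|\om_*|\le(1-\epsilon)^2R^2$. Let $\delta'=R^{(\frac12+2\epsilon)q}$ and
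$$Z=\Phi\big(\{(\xi,\eta)\in\R^2:(1-\epsilon)R<\xi<(1-\tfrac\epsilon2)R,\ |\xi\eta-\om_*|<\delta'\}\big).$$
This set lies in $]-R,R[^2$ and has area at least $c\epsilon\delta'$. By \eqref{orbit}, $|\sigma^q(x)-x|\lessapprox\delta'$ on $Z$.

Suppose that $x=\Psi(z,\om/z)\in Z$ for a hyperbola of radius $4R$ and frequency $\mu$. Then $|\om|<2R^2$ and $0.8R<|z|<1.1R$. By Lemma \ref{loc}, $\langle\mu-p/q\rangle=O(R^{8s})=o(1/q)$. By Cauchy's inequalities, the first coordinate of $\Psi$ has derivative within $\frac14$ of $1$ near $z$. Therefore
$$|\sigma^q(x)-x|\ge cRq\,\langle\mu-p/q\rangle .$$
So $\langle\mu-p/q\rangle\lessapprox\delta'$, which contradicts (1) for small $R$. Hence $A(R)\ge R^{(\frac12+3\epsilon)q}$. Replacing $\epsilon$ by $\epsilon/3$ gives (2), because $q(R)$ is non-increasing.\qed

\section{Degenerate surfaces -- Proof of Theorem \ref{E}}\label{s7}

\subsection{Brjuno multipliers}
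If $M$ is non-degenerate, Theorem \ref{B} applies. Otherwise $M$ is formally equivalent to $\mathcal Q_\gamma$. Since $\theta$ is a Brjuno number, it is then holomorphically equivalent to $\mathcal Q_\gamma$ by \cite[Theorem 6.7]{GS1}, and we may take $\tau_1=T_\theta$ and $\Psi=\Id$. This proves (1).

\subsection{Surfaces without hyperbolas}
Suppose that $\theta$ is not a Brjuno number. For $u\in\C$ let
$$\varphi_\pm(z)=e^{\pm\pi i\theta}\big(z+(1\pm iu)z^2\big),\qquad F_u=\varphi_+\circ\varphi_-^{-1}.$$
Note that $F_{-i}$ is a quadratic polynomial with multiplier $e^{2\pi i\theta}$.

We claim that $F_u$ is not linearizable for some real $u$. Assume the contrary. If $\theta=p/q$, then $F_u^q=\Id$ for all real $u$, hence for $u=-i$, which is absurd. For irrational $\theta$ we use the argument of P\'erez-Marco \cite{PM}, as Chen \cite{Ch} does for a nearly identical family. The $n$-th coefficient of the linearizing series is a polynomial in $u$ of degree less than $n$. By Baire's theorem these coefficients are bounded by $C^n$ on some real interval. The Bernstein-Walsh inequality gives a bound of the same form at $u=-i$. This contradicts Yoccoz's theorem \cite{Yo} that a quadratic polynomial with an irrational non-Brjuno multiplier is not linearizable.

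Fix such a real $u$, and consider the surface with $\tau_1(\xi,\eta)=(\varphi_+(\eta),\varphi_+^{-1}(\xi))$. Then
$$\sigma(\xi,\eta)=\big(F_u(\xi),\ \varphi_+^{-1}\circ F_u^{-1}\circ\varphi_+(\eta)\big).$$
Both components are non-linearizable germs in one variable. Let $\mathbb D$ be a disc around $0$ on which they are univalent and have no other fixed point.

A hyperbola of small radius, in any coordinates, gives a non-constant holomorphic map $f$ from a round annulus to $\mathbb D^2$ with $\sigma(f(z))=f(e^{2\pi i\mu}z)$. Let $\mathcal W$ be the image of a non-constant component of $f$, and $F$ the corresponding component of $\sigma$. Then $\mathcal W$ is a domain, $F(\mathcal W)=\mathcal W$, and the orbits are relatively compact in $\mathcal W$.

Add to $\mathcal W$ the interiors of all the Jordan curves it contains. We get a simply connected domain in $\mathbb D$ that $F$ maps into itself. By the Denjoy-Wolff theorem it contains a fixed point, which must be $0$. So the iterates of $F$ are uniformly bounded near $0$, and $F$ is linearizable. This contradiction proves (2).

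\subsection{Exceptional surfaces}
Let $\theta=p/q$. The quadric clearly has hyperbolas as in (3). If $M$ is non-degenerate, then $G(R)=o(R^2)$, so $\CO(R)$ contains some $\om\ne0$ with $\om=o(R^2)$. It suffices to restrict $\Psi_{\alpha(\om)}$ to the radius $2|\om|^{1/2}$.

For the converse we use averaging. Let $\mathcal G\ni\rho$ be a finite group of holomorphic and anti-holomorphic germs, or of jets of such germs. Then $|\mathcal G|^{-1}\sum_{f\in\mathcal G}Df(0)^{-1}\circ f$ is holomorphic, real, tangent to the identity, and linearizes $\mathcal G$. If $\sigma^q=\Id$, this applies to the group generated by $\tau_1$ and $\rho$, since $(\tau_1\rho)^2=\sigma$. Then $M$ is equivalent to the quadric.

Otherwise $\sigma^q=\Id+X+O(|x|^{k+2})$, with $X\ne0$ homogeneous of degree $k+1\ge2$. Passing to a subsequence, let $\om_n/R_n^2\to\om$. The frequencies $\mu_n$ tend to $\theta$ modulo $1$, so $q\mu_n$ is congruent to a real number $\delta_n\to0$. We rescale the identity $\sigma^q\circ\Psi_n=\Psi_n\circ\Lambda_{\delta_n}$ by $R_n$. By Cauchy's inequalities,
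$$2\pi i\,\delta_n\big(H(y)+o(1)\big)=R_n^k\big(X(y)+o(1)\big),\qquad y\in\CC^1_\om,$$
where $H(\xi,\eta)=(\xi,-\eta)$. So $X$ is a constant real multiple of $iH$ on $\CC^1_\om$. By homogeneity, $k=2s$ is even and $X=2\pi i\lambda h^sH$ with $\lambda\in\R\setminus\{0\}$.

We now compute with jets of order $2s+1$. The jet $Z(x)=\Lambda_{\lambda h(x)^s/(2q)}x$ commutes with all jets tangent to the identity. Conjugation by $\tau_1$ or by $\rho$ inverts it. Hence $\tau'=Z^{-1}\tau_1$ is an involution, and $(\tau'\rho)^{2q}=Z^{-2q}\sigma^q=\Id$. By averaging, a real jet tangent to the identity conjugates $\tau'$ to $T_\theta$. It conjugates $\tau_1$ to $ZT_\theta=T_{\theta+\lambda h^s/q}$. A real dilation gives \eqref{nd}, and (3) is proved.\qed

\appendix
\section{Proof of Lemma \ref{step}}

The fields $f$, $U$, $V$ have order $\ge m-2$, and $U+V=f^{[m]}$. By Taylor's formula, $f_+-(f-f^{[m]})$ has order $\ge2m-4\ge m+1$. So $f_+\in\CF_{m+1}$.

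For the estimate we use the variables $(x/r,(a-\mu)/\beta)$ in the source and in the target. For a triple of series, let $\|\cdot\|_\ell$ be the largest of their majorant norms on the polydisc of radius $\ell$. Thus $\|\cdot\|_1$ is the former norm $\|\cdot\|_{r,\beta}$. If $\|y\|_{\ell'},\|\tilde y\|_{\ell'}\le\ell-\varsigma$, then
\begin{equation}\label{comp}
\|X\circ y\|_{\ell'}\le\|X\|_\ell,\qquad\|X\circ y-X\circ\tilde y\|_{\ell'}\le\varsigma^{-1}\|X\|_\ell\,\|y-\tilde y\|_{\ell'} .
\end{equation}
This is checked on monomials, using $n(\ell-\varsigma)^{n-1}\le\ell^n/\varsigma$.

Put $\varsigma=1/(5m^2)$ and $\kappa=C_0\eps/\beta$. Then $\|U\|_1,\|V\|_1\le\kappa$, $\eps\le\kappa$, and $7\kappa/\varsigma\le m^{-2}$. For $|u|\le1$ let
$$y_u=e^{uV},\qquad\tilde y_u=e^{-uU}\circ(\Id+f).$$
By \eqref{comp}, these solve Lipschitz differential equations in the Banach space with norm $\|\cdot\|_{1-3\varsigma}$. They stay in the ball of radius $1-\varsigma$, and $\|y_u-\Id\|_{1-3\varsigma}\le\kappa$. The difference $w_u=\tilde y_u-y_u$ satisfies
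$$\frac{dw_u}{du}=-f^{[m]}\circ y_u-(U\circ\tilde y_u-U\circ y_u),\qquad w_0=f .$$
Gronwall's lemma gives $\|w_u\|_{1-3\varsigma}\le2\eps e^{\kappa/\varsigma}\le3\eps$. Integrating the equation, we then get
$$\|w_1-(f-f^{[m]})\|_{1-3\varsigma}\le4\eps\kappa/\varsigma .$$
Now $f_+=w_1\circ y_{-1}$, so \eqref{comp} gives $\|f_+-w_1\|_{1-5\varsigma}\le3\eps\kappa/\varsigma$. Since $\|f-f^{[m]}\|_1\le\eps$, we conclude that
$$\|f_+\|_{1-m^{-2}}\le\eps(1+7\kappa/\varsigma)\le\eps(1+m^{-2}).$$
Dividing by $1-m^{-2}$ gives the weighted norm of the statement.\qed

\end{document}
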